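# A sharp convergence threshold for BSΔEs with quadratic drivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheridito and Stadje proved that backward stochastic difference equations (BSΔEs) converge to the limiting BSDE for every uniformly bounded, convergent sequence of terminal conditions. They assumed convex drivers of growth $|z|^q$ with $q<2$, Lipschitz dependence on the path, and bounded noise increments. We prove convergence of the whole solution for drivers of growth $o(|z|^2)$, without convexity, path regularity or bounded increments. For quadratic drivers, where the discrete comparison principle fails, we prove convergence below an explicit threshold. The threshold is sharp for every increment distribution. It restricts only the distance of the data from Lipschitz data, so uniformly continuous terminal functions may have any size.

## 1. Setting and previous results

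Let $W$ be a $d$-dimensional Brownian motion with its augmented filtration, and consider

$$Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dW_s. \tag{1}$$

**(W)** For each $N$ there are a grid $0=t_0<\dots<t_n=T$, with mesh tending to $0$, and independent centred vectors $\Delta W_1,\dots,\Delta W_n$ with covariances $h_iI$, $h_i>0$. The walk $W^N_t=\sum_{t_i\le t}\Delta W_i$ satisfies $E\sup_t|W^N_t-W_t|^2\to0$.

Then $\langle W^N\rangle_t=\sum_{t_i\le t}h_i\to t$ uniformly. This is (C1)–(C3) of [4] with uncorrelated coordinates, which [4] uses in its formula (3.2) and assumes in (W2). By the theorems of Donsker and Skorokhod, (W) can be realised for $\Delta W_i=\sqrt{T/N}\,\eta_i$ with any i.i.d. centred $\eta_i$ of identity covariance.

We often omit the index $N$. Let $E_i$ denote expectation given $\Delta W_1,\dots,\Delta W_i$. The terminal condition $\xi^N$ is a Borel function of the increments, and the driver $f^N_i(y,z)$ is a Borel function of $(\Delta W_1,\dots,\Delta W_{i-1},y,z)$. The BSΔE is

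$$Y^N_n=\xi^N,\qquad Z^N_i=h_i^{-1}E_{i-1}[Y_i^N\Delta W_i],\qquad Y^N_{i-1}=E_{i-1}Y^N_i+h_if^N_i(Y^N_{i-1},Z^N_i). \tag{2}$$

Its orthogonal martingale $M^N$ starts at $0$ and has increments $Y^N_i-E_{i-1}Y^N_i-Z^N_i\cdot\Delta W_i$. We extend $Y^N$ and $M^N$ as right-continuous step functions, and put $Z^N_t=Z^N_i$ on $(t_{i-1},t_i]$.

**(B)** The functions $\xi^N$ and $f^N_i(0,0)$ are uniformly bounded. There are constants $\beta$ and $L_B$, $B>0$, such that for all $N,i$,

$$|f^N_i(y,z)-f^N_i(y',z)|\le\beta|y-y'|,$$
$$|f^N_i(y,z)-f^N_i(y,z')|\le L_B(1+|z|+|z'|)|z-z'|\qquad(|y|\le B).$$

**(C)** The $\mathcal F_T$-measurable variable $\xi$ and the predictable driver $f$ satisfy the same bounds. For every $(t,y,z)$, in probability,

$$\xi^N\to\xi,\qquad \sum_{t_i\le t}h_if^N_i(y,z)\to\int_0^tf(s,y,z)\,ds.$$

Equation (2) has a unique solution once $\beta\max_i h_i<1$. Equation (1) has a unique solution with $Y$ bounded, and $E\int_0^T|Z_t|^2dt<\infty$; see [7, 8] and [4, Theorem 5.4].

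We say that **the scheme converges** if $\sup_t|Y^N_t-Y_t|\to0$ in every $L^p$ with $p<\infty$, and

$$\sup_t\Big(\Big|\int_0^tZ^NdW^N-\int_0^tZ\,dW\Big|+|M^N_t|+\Big|\int_0^tZ^Nd\langle W^N\rangle-\int_0^tZ\,ds\Big|\Big)\to0\quad\text{in }L^2,$$
$$\sup_t\Big|\int_0^t|Z^N|^2d\langle W^N\rangle-\int_0^t|Z|^2ds\Big|\to0\quad\text{in }L^1.$$

### Previous results

For Lipschitz drivers, convergence is due to Briand, Delyon and Mémin [1]. Papapantoleon, Possamaï and Saplaouras [10] extended it to general martingales with jumps. Beyond the Lipschitz case, the best results I know are the following.

* **Cheridito and Stadje [4]** assume growth $|z|^q$ with $q<2$, drivers Lipschitz in the path, and bounded increments. Their Theorem 5.9 gives convergence for *some* sequence $\xi^N$, and convergence of $Y^N$ for uniformly continuous cylindrical terminal functions. Their Theorem 6.2 gives convergence of $Y^N$ for *every* uniformly bounded sequence $\xi^N\to\xi$, provided the drivers are convex in $z$. Their Example 4.1 shows that for $f=z^2$ comparison fails and $Y_0^N$ can explode.
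* **Cheridito and Stadje [5]** allow convex drivers of arbitrary growth, with bounded increments and data Lipschitz in the path.
* **Richou [11]** and **Chassagneux and Richou [3]** obtain rates for Markovian quadratic equations by modifying the scheme. In [3], both the driver and the increments are truncated to restore comparison, and the stability of the unmodified scheme is left aside.

Related instabilities of the discretised KPZ equation were observed by Newman and Bray [9].

## 2. New results

For a centred random vector $\eta$ with identity covariance, define

$$\kappa(\eta)=\sup\Big\{\frac{|E[U\eta]|^2}{EU}:\ 0\le U\le1,\ EU>0\Big\}.$$

Bessel's inequality $|E[V\eta]|^2\le EV^2$ gives $\kappa(\eta)\le1$. Put

$$\kappa=\limsup_N\max_i\kappa(\Delta W_i/\sqrt{h_i}),\qquad \gamma=\limsup_{|z|\to\infty}\ \sup_{N,i}\frac{\|f^N_i(0,z)\|_\infty}{|z|^2}.$$

For Bernoulli walks in any dimension, $\kappa=1/2$. Indeed $E[U(e\cdot\eta)^+]\le(EU/2)^{1/2}$ for unit vectors $e$, and $U=1_{\{\eta^1=1\}}$ attains the value $1/2$. For Gaussian increments half-spaces are optimal, so $\kappa=\max_x\varphi(x)^2/(1-\Phi(x))\approx0.405$.

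**Definition.** Data $(\xi^N,f^N)$ satisfying (B) are *regular* if for every $p<\infty$ there is a constant $K_p$ with the following property. For any $N,k$ and $x_1,\dots,x_{k-1},x,x'\in\mathbb R^d$, let

$$\omega=(x_1,\dots,x_{k-1},x,\Delta W_{k+1},\dots,\Delta W_n),$$

and define $\omega'$ with $x'$ in place of $x$. Then

$$\Lambda:=|\xi^N(\omega)-\xi^N(\omega')|+\sup_{i,y,z}\frac{|f^N_i(\omega,y,z)-f^N_i(\omega',y,z)|}{1+|y|+|z|^2}$$

satisfies $\|\Lambda\|_{L^p}\le K_p|x-x'|$.

In particular, data satisfying (B) that are uniformly Lipschitz in the path are regular.

**Theorem A (convergence).** *Assume (W), (B) and (C). Let $c,\rho\ge0$, and suppose that one of the following holds, with uniform $o(1)$ terms.*

*(a) $|\xi^N|\le c+o(1)$ and $|f^N_i(0,0)|\le\rho+o(1)$.*

*(b) There are regular data $(\bar\xi^N,\bar f^N)$ with $|\xi^N-\bar\xi^N|\le c+o(1)$ and $|f_i^N-\bar f_i^N|\le\rho+o(1)$.*

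*Put $\Theta=\Theta(c,\rho)=ce^{\beta T}+\rho\int_0^Te^{\beta s}ds$. If*

$$2\kappa\gamma\Theta<1, \tag{3}$$

*then the scheme converges.*

For example, suppose the drivers do not depend on $y$ and vanish at $z=0$, and all $\xi^N$ take values in an interval of length $a$. After subtracting a constant, (3) reads $\kappa\gamma a<1$. For Bernoulli walks this is $\gamma a<2$.

**Theorem B (sharpness).**

*(i) Let $\Delta W_i=\sqrt{T/N}\,\eta_i$, where the $\eta_i$ are i.i.d. with any centred law of identity covariance. Let $\gamma,\beta,c,\rho\ge0$ satisfy $2\kappa\gamma\Theta\ge1$. Then there are data with these constants, satisfying (B), (C), (a) and (b), for which $Y^N_0\not\to Y_0$. If $2\kappa\gamma\Theta>1$, these data give $Y^N_0\to\infty$.*

*(ii) Take the one-dimensional Bernoulli walk, $f^N=\gamma z^2$ and $\xi^N=a1_{\{W^N_T>0\}}$, with $a,\gamma>0$. If $\gamma a<2$, the scheme converges. If $\gamma a=2$, then $Y^N_0\to a>Y_0$. If $\gamma a>2$, then $Y^N_0\to\infty$.*

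Taking $\gamma=0$ in Theorem A gives the direct improvement of [4].

**Corollary C.** *Assume (W), (B), (C), and that $f_i^N(0,z)=o(|z|^2)$ uniformly. Then the scheme converges.*

The hypotheses (f1)–(f3) of [4] give the driver bounds in (B), with $\gamma=0$. Its hypothesis (f5) says that the step functions $f^N(\cdot,y,z)$ converge uniformly in $t$, in $L^2$. This implies the driver convergence in (C): approximate $f^N$ and $f$ by one fixed step function $f^{N_0}$ and use $\langle W^N\rangle_t\to t$.

Corollary C therefore removes convexity, the path condition (f4) and the increment bounds from [4, Theorem 6.2]. It also weakens the growth condition and adds convergence of $Z^N$ and $M^N$. The next corollary extends [4, Theorem 5.9] to quadratic growth.

**Corollary D.** *Assume (W). Let the drivers satisfy (B) and (C), with $(0,f^N)$ regular.*

*(i) Let $X^N$ be $\mathbb R^l$-valued functions of the increments with $\|X^N(\omega)-X^N(\omega')\|_{L^p}\le K_p|x-x'|$ for every $p<\infty$. Suppose $X^N$ converges in probability to an $\mathcal F_T$-measurable $X$. Let $g$ be bounded, Borel and almost surely continuous at $X$, and put*

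$$j(g)=\lim_{r\downarrow0}\sup_{|u-v|\le r}|g(u)-g(v)|.$$

*If $\kappa\gamma e^{\beta T}j(g)<1$, the scheme with $\xi^N=g(X^N)$ converges. In particular, it converges for every bounded uniformly continuous $g$.*

*(ii) For every bounded $\xi$ there are $\xi^N$, bounded by $\|\xi\|_\infty$, for which the scheme converges.*

Part (i) applies to $X^N=(W^N_{s_1},\dots,W^N_{s_l})$. By the standard $L^p$ Lipschitz estimate in the initial value, it also applies to the Gaussian Euler scheme of an SDE with Lipschitz coefficients and bounded diffusion coefficient. In that case neither the driver nor the increments need truncation.

No rates are claimed, and the superquadratic convex drivers of [5] are not covered.

**Method.** Exponential transforms go back to Kobylanski [7]. BMO linearisation is standard; see [2], and [3] in discrete time. Bounding $Z^N$ by perturbing one increment comes from [4, 5]. The new ingredient is Lemma 1, which together with Lemma 2 replaces the comparison principle.

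## 3. Preliminaries

We regard discrete variables as Borel functions on $(\mathbb R^d)^n$, and $E_i$ as integration over the last $n-i$ coordinates. Bounds such as (B) are understood to hold everywhere. For a bounded adapted process $S$, write

$$\Delta S_i=S_i-S_{i-1},\qquad DS_i=-E_{i-1}\Delta S_i,\qquad \nabla S_i=h_i^{-1}E_{i-1}[\Delta S_i\Delta W_i].$$

Thus (2) says $Z^N=\nabla Y^N$ and $DY_i^N=h_if_i^N(Y^N_{i-1},Z_i^N)$.

### Large increments

Put

$$\varepsilon=\big(E\max_i|\Delta W_i|^2\big)^{1/4},\qquad G_i=\{|\Delta W_i|\le\varepsilon\},\qquad \delta_i=\varepsilon^{-2}E\big[|\Delta W_i|^21_{G_i^c}\big].$$

Since $\max_i|\Delta W_i|\le2\sup_t|W^N_t-W_t|$, we have $\varepsilon\to0$. Also $h_i\le\varepsilon^4$ and $P(\bigcap_iG_i)\ge1-\varepsilon^2$. The events on which exactly one $G_i$ fails are disjoint, so independence gives $(1-\varepsilon^2)\varepsilon^2\sum_i\delta_i\le\varepsilon^4$. Hence, for large $N$,

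$$\sum_i\delta_i\le2\varepsilon^2,\qquad E\big[|\Delta W_i|^r1_{G_i^c}\big]\le\delta_i\quad(r=0,1,2). \tag{4}$$

Let $w_i=\Delta W_i1_{G_i}-E[\Delta W_i1_{G_i}]$. Then, for $v\in\mathbb R^d$,

$$\begin{gathered}|w_i|\le2\varepsilon,\qquad E|\Delta W_i-w_i|\le2\delta_i,\qquad E|\Delta W_i-w_i|^2\le\delta_i,\\ E(v\cdot w_i)^2\le h_i|v|^2,\qquad \big|E[(v\cdot w_i)\Delta W_i]-h_iv\big|\le|v|\delta_i.\end{gathered} \tag{5}$$

### A one-step inequality

For $\lambda>0$, let $\psi_\lambda(x)=(e^{\lambda x}-1-\lambda x)/\lambda\ge0$.

**Lemma 1.** *Let $\eta$ be centred with identity covariance. Suppose $|X|\le B$, and $X\ge-a$ on an event $G$, where $a\ge0$. Then*

$$|E[X\eta]|^2\le\Big(\kappa(\eta)a+\frac5\lambda\Big)\Big(E\psi_\lambda(X)+\lambda B^2P(G^c)\Big).$$

*Proof.* Write $X=-U+V+X1_{G^c}$, where

$$U=(-X-2/\lambda)^+1_G\in[0,a],\qquad V=\max(X,-2/\lambda)1_G.$$

The function $(e^u-1-u)/u^2=\int_0^1(1-s)e^{su}ds$ is increasing and exceeds $1/4$ at $u=-2$. For $u\le-2$ we have $e^u-1-u\ge(-u-2)+1$. Together these give $\psi_\lambda(X)\ge U+\lambda V^2/4$.

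By the definition of $\kappa(\eta)$ and Bessel's inequality,

$$|E[X\eta]|\le\sqrt{\kappa(\eta)a\,EU}+\sqrt{EV^2}+B\sqrt{P(G^c)}.$$

Now apply Cauchy–Schwarz with weights $\kappa(\eta)a$, $4/\lambda$ and $1/\lambda$. ∎

### Differences of the driver

The coefficient of the quadratic term below is governed by $\gamma$, and not by $L_B$.

**Lemma 2.** *Assume (B). For $\gamma'>\gamma$ and $B>0$ there is $C$ such that, for $|y|\le B$,*

$$|f^N_i(y,z)-f^N_i(y,z')|\le C(1+|z|\wedge|z'|)|z-z'|+\gamma'|z-z'|^2.$$

*Proof.* Choose $\gamma''\in(\gamma,\gamma')$ and $K$ with $|f^N_i(y,z)|\le K+\gamma''|z|^2$ for $|y|\le B$. Assume $|z'|\le|z|$, and put $u=|z-z'|$ and $s=1+|z'|$.

If $u\le Ms$, then (B) bounds the difference by $L_B(2+M)su$. If $u>Ms$, the growth estimate bounds it by

$$\big(2KM^{-2}+\gamma''(1+M^{-1})^2+\gamma''M^{-2}\big)u^2.$$

This is at most $\gamma'u^2$ for a large fixed $M$. ∎

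### Two BMO facts

Suppose $u_i\ge0$ is predictable and $E_j\sum_{i>j}u_i\le H$ for all $j\ge k$. Expanding into ordered products and conditioning successively gives the energy inequality

$$E_k\Big(\sum_{i>k}u_i\Big)^r\le r!\,H^r,\qquad r\in\mathbb N. \tag{6}$$

The next lemma is a version of the classical reverse Hölder inequality [6]. We include a proof because we need uniform constants.

**Lemma 3.** *Let $m_i\ge-1/2$ be martingale differences with $E_j\sum_{i>j}m_i^2\le H$ for all $j$, and let $dQ=\prod_i(1+m_i)\,dP$. There are $C$ and $p$, depending only on $H$, such that $E^Q_jV\le C(E_jV^p)^{1/p}$ for all $j$ and $V\ge0$.*

*Proof.* Assume $H\ge1$. Put $v_i=E_{i-1}m_i^2\le H$, $J=\sum_{i>j}v_i$ and $\Gamma=\prod_{i>j}(1+m_i)$.

By Markov's inequality, with conditional probability at least $5/8$, all three of $J$, $\sum_{i>j}m_i^2$ and $(\sum_{i>j}m_i)^2$ are at most $8H$. On that event $\Gamma\ge e^{-16H}$, because $\log(1+m)\ge m-m^2$ for $m\ge-1/2$. So, for every $j$,

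$$Q_j(J>8H)\le\theta:=1-\tfrac58e^{-16H}.$$

Restart whenever the sum of the $v_i$ has increased by more than $8H$. Each such block contributes at most $9H$, so $Q_j(J>9Hl)\le\theta^l$ for $l\in\mathbb N$.

On $\{J\le x\}$, the density $\Gamma$ equals $\prod_{i>j}(1+m_i1_{\{v_{j+1}+\dots+v_i\le x\}})$. The indicators are predictable, so this product has conditional second moment at most $e^x$.

Let $F_0=\{J\le9H\}$ and $F_l=\{9Hl<J\le9H(l+1)\}$ for $l\ge1$. For $s\ge2$, Hölder's inequality gives

$$E_j^Q[V1_{F_l}]\le\theta^{l/2}\big(E_j[\Gamma V^s1_{F_l}]\big)^{1/s}\le\theta^{l/2}e^{9H(l+1)/(2s)}(E_jV^{2s})^{1/(2s)}.$$

For large $s$ these bounds are summable in $l$. ∎

## 4. Three a priori estimates

In this section, "large $N$" may depend on all the stated constants, but not on the process $S$ or the index $k$.

**Lemma 4 (maximum principle).** *Let $\gamma',R\ge0$ and $B>\Theta(c,\rho)$, with $2\kappa\gamma'B<1$. Suppose $|S_n|\le c$ and*

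$$|DS_i|\le h_i\big(\rho+\beta|S_{i-1}|+R|\nabla S_i|+\gamma'|\nabla S_i|^2\big)\qquad(i>k).$$

*Then, for large $N$, $|S_i|\le B$ for all $i\ge k$.*

*Proof.* Choose $\kappa'>\kappa$ with $2\kappa'\gamma'B<1$. Define numbers $s_i$ by

$$s_n=c,\qquad(1-\beta h_i)s_{i-1}=s_i+\rho h_i+2BR\delta_i.$$

By (4), $\max_i s_i=s_0\to\Theta(c,\rho)$. Take $N$ so large that $s_0\le B$, $2\kappa'\gamma'B+R\varepsilon\le1$, and $\kappa(\Delta W_i/\sqrt{h_i})\le\kappa'$ for all $i$.

Suppose $|S_i|\le s_i$, and put $U=s_i-S_i\in[0,2B]$. Then

$$h_i|\nabla S_i|^2\le2B\kappa'E_{i-1}U,\qquad h_i|\nabla S_i|\le\varepsilon E_{i-1}U+2B\delta_i.$$

Consequently

$$S_{i-1}=s_i-E_{i-1}U+DS_i\le s_i+\rho h_i+\beta h_i|S_{i-1}|+2BR\delta_i.$$

The same bound holds for $-S_{i-1}$. Hence $|S_{i-1}|\le s_{i-1}$, and backward induction finishes the proof. ∎

For the next two lemmas, fix $a,B,\gamma'>0$ with $\kappa\gamma'a<1$, and assume

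$$|S_i|\le B\quad(i\ge k),\qquad|\Delta S_i|\le a\ \text{ on }G_i\quad(i>k). \tag{7}$$

Choose $\kappa'>\kappa$ and $\lambda$ so that $\nu:=\kappa'a+5/\lambda$ satisfies $\gamma'\nu<1$. For large $N$, Lemma 1 gives

$$h_i|\nabla S_i|^2\le\nu\big(E_{i-1}\psi_\lambda(\Delta S_i)+4\lambda B^2\delta_i\big). \tag{8}$$

We will combine this with the identity

$$e^{\lambda S_i}-e^{\lambda S_{i-1}}=\lambda e^{\lambda S_{i-1}}\big(\Delta S_i+\psi_\lambda(\Delta S_i)\big). \tag{9}$$

**Lemma 5 (BMO bound).** *Assume (7) and $|DS_i|\le h_i(K+\gamma'|\nabla S_i|^2)$ for $i>k$. Then, for large $N$,*

$$E_j\sum_{i>j}h_i|\nabla S_i|^2\le H\qquad(j\ge k),$$

*where $H$ depends only on $a,B,\gamma',\kappa,K,T$.*

*Proof.* By (8) and (9),

$$E_{i-1}e^{\lambda S_i}-e^{\lambda S_{i-1}}\ge\lambda e^{-\lambda B}(\nu^{-1}-\gamma')h_i|\nabla S_i|^2-\lambda e^{\lambda B}(Kh_i+4\lambda B^2\delta_i).$$

Sum over $i>j$ and apply $E_j$. ∎

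**Lemma 6 (stability).** *Assume (7) with $k=0$, and*

$$|DS_i|\le h_i\big(\beta|S_{i-1}|+b_i|\nabla S_i|+\gamma'|\nabla S_i|^2\big)+e_i.$$

*Here $b_i,e_i\ge0$ are predictable, $b_i\le R$, and $E_j\sum_{i>j}h_ib_i^2\le H$ for all $j$. Put $V=|S_n|+\sum_ie_i$. Then, for large $N$ and all $j$,*

$$|S_j|\le C(E_jV^p)^{1/p}+C(1+R)\varepsilon^2.$$

*The constants $C,p$ depend only on $a,B,\gamma',\kappa,\beta,H,T$. In particular, they do not depend on $R$.*

*Proof.* Let $\mu_i=b_i\nabla S_i/|\nabla S_i|$, with $0/0=0$, and let $m_i=\mu_i\cdot w_i$. By (5), $E_{i-1}m_i^2\le h_ib_i^2$. For large $N$ we also have $|m_i|\le2R\varepsilon\le\min(\frac12,1-\gamma'\nu)$. Define $Q$ as in Lemma 3.

By (5) and (8),

$$E^Q_{i-1}\Delta S_i\ge-DS_i+h_ib_i|\nabla S_i|-4BR\delta_i,$$
$$E^Q_{i-1}\psi_\lambda(\Delta S_i)\ge\gamma'\nu E_{i-1}\psi_\lambda(\Delta S_i)\ge\gamma'h_i|\nabla S_i|^2-C\delta_i.$$

Adding these and using the hypothesis on $DS_i$, we get

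$$E^Q_{i-1}[\Delta S_i+\psi_\lambda(\Delta S_i)]\ge-\beta h_i|S_{i-1}|-e_i-C(1+R)\delta_i.$$

Put $\Pi_i=(e^{\lambda S_i}-1)^+$, so that $\lambda S_i^+\le\Pi_i\le CS_i^+$. On $\{S_{i-1}>0\}$, identity (9) gives

$$\Pi_{i-1}\le E^Q_{i-1}\Pi_i+C\big(h_i\Pi_{i-1}+e_i+(1+R)\delta_i\big).$$

Elsewhere this inequality is trivial. Since $\prod_i(1-Ch_i)^{-1}$ is bounded for large $N$, iteration gives $S_j^+\le CE^Q_jV+C(1+R)\varepsilon^2$. Apply Lemma 3, and repeat the argument for $-S$. ∎

## 5. A convergence criterion

**Proposition 7.** *Assume (W), (B) and (C). Suppose there are $a,B$ with $\kappa\gamma a<1$ such that, for large $N$ and all $i$,*

$$|Y_i^N|\le B,\qquad|\Delta Y^N_i|\le a\ \text{ on }G_i.$$

*Then the scheme converges.*

*Proof.* Enlarge $B$ so that $|Y|\le B$. Choose $a'>a$ and $\gamma'>\gamma$ with $\kappa\gamma'a'<1$. By Lemma 5,

$$E_j\sum_{i>j}h_i|Z_i^N|^2\le H\qquad\text{for all }j. \tag{10}$$

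**Step 1: simple approximations.** Call a process simple if it has the form $\sum_j\phi_j(W)1_{(s_j,s_{j+1}]}$ for a finite partition $(s_j)$ of $[0,T]$, where each $\phi_j$ is a bounded continuous function of finitely many values of the path on $[0,s_j]$. Such processes are dense in the predictable $L^2(dt\otimes P)$ space. Choose simple $(y^m,z^m)\to(Y,Z)$ in that space, with $|y^m|\le B$ and $|z^m|\le R_m$. By the Lipschitz bounds on $f$ and Cauchy–Schwarz,

$$E\int_0^T|f(s,y^m_s,z^m_s)-f(s,Y_s,Z_s)|\,ds\to0. \tag{11}$$

For $s_j\le t_{i-1}<s_{j+1}$, define the predictable pair $(y_i,z_i)=\phi_j(W^N)$, where the $\phi_j$ represent $(y^m,z^m)$. For fixed $m$, the following limits hold as $N\to\infty$, in the sense that the supremum over $t$ of the difference tends to $0$ in $L^2$:

$$\begin{aligned}\sum_{t_i\le t}z_i\cdot\Delta W_i&\to\int_0^tz^m\,dW,&\sum_{t_i\le t}h_iz_i&\to\int_0^tz^m\,ds,\\ \sum_{t_i\le t}h_i|z_i|^2&\to\int_0^t|z^m|^2ds,&\sum_{t_i\le t}h_if^N_i(y_i,z_i)&\to\int_0^tf(s,y^m,z^m)\,ds.\end{aligned} \tag{12}$$

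The first three follow from (W): up to one boundary term per $s_j$, each sum is a finite combination of increments of $W^N$ or $\langle W^N\rangle$, with bounded convergent coefficients.

For the fourth, consider the fields $\sum_{t_i\le t}h_if_i^N(y,z)$ with $(y,z)$ in a bounded set. They are bounded and uniformly Lipschitz in $(y,z)$, and their time increments are dominated by a multiple of those of $\langle W^N\rangle$. So the convergence in (C) is uniform on compact sets of $(t,y,z)$, in probability. We may therefore insert the arguments $\phi_j(W^N)\to\phi_j(W)$.

Write $\zeta^{m,N}\rightsquigarrow0$ if $\lim_m\limsup_NE[|\zeta^{m,N}|\wedge1]=0$. From now on $N$ is large depending on $m$, and constants $C$ do not depend on $m$.

**Step 2: an approximate solution.** Put

$$\tilde X_k=Y_0-\sum_{i\le k}h_if^N_i(y_i,z_i)+\sum_{i\le k}z_i\cdot w_i.$$

By (4), (5), (11), (12) and Doob's inequality, $\sup_t|\tilde X_t-Y_t|\rightsquigarrow0$.

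Let $\tau$ be the first $k$ with $|\tilde X_k|>B+1$, or $\infty$ if there is none. Put $X_k=\tilde X_{k\wedge\tau}$. Then $1_{\{\tau<\infty\}}\rightsquigarrow0$ and $\sup_t|X_t-Y_t|\rightsquigarrow0$. By (5) and Bessel's inequality,

$$|\Delta X_i|\le1\wedge(a'-a),\qquad|X_i|\le B+2,\qquad|\nabla X_i|\le R_m.$$

Define the residual $e_i=|DX_i-h_if^N_i(X_{i-1},\nabla X_i)|$. On $\{i\le\tau\}$, (5) gives $h_i|\nabla X_i-z_i|\le R_m\delta_i$, and hence

$$e_i\le\beta h_i|X_{i-1}-y_i|+C_m\delta_i.$$

On $\{i>\tau\}$ we have $DX_i=0$ and $\nabla X_i=0$, so $e_i\le Ch_i$. Thus $\sum_ie_i\le C$.

Since $Y$ is continuous, $\sum_ih_i|Y_{t_{i-1}}-y_i|\to\int_0^T|Y-y^m|\,dt$ in probability as $N\to\infty$. It follows that $\sum_ie_i\rightsquigarrow0$.

**Step 3: convergence of $Y^N$.** The process $S=Y^N-X$ satisfies (7) with constants $2B+2$ and $a'$. By Lemma 2, it satisfies the drift inequality of Lemma 6 with

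$$b_i=C\big(1+|Z_i^N|\wedge|\nabla X_i|\big).$$

The minimum gives two bounds. First, $b_i\le C(1+R_m)$. Second, by (10), $E_j\sum_{i>j}h_ib_i^2$ is bounded independently of $m$. Lemma 6 therefore gives

$$S^*:=\max_j|S_j|\le C\max_j(E_jV^p)^{1/p}+C_m\varepsilon^2,$$

with $C,p$ independent of $m$.

Here $V=|\xi^N-X_n|+\sum_ie_i$ is uniformly bounded and $V\rightsquigarrow0$. By Doob's inequality, $S^*\rightsquigarrow0$. Since $Y^N-Y$ is bounded and does not depend on $m$, we obtain $\sup_t|Y^N_t-Y_t|\to0$ in every $L^q$, $q<\infty$.

**Step 4: convergence of $Z^N$ and $M^N$.** Since $E_{i-1}S_i=S_{i-1}-DS_i$, telescoping gives

$$E\sum_i(S_i-E_{i-1}S_i)^2\le ES_n^2+2E\Big[S^*\sum_i|DS_i|\Big]. \tag{13}$$

We have

$$\sum_i|DS_i|\le C\Big(1+\sum_ih_i|Z^N_i|^2+\sum_ih_i|z_i|^2\Big).$$

The first sum on the right is bounded in $L^2$, by (6) and (10). The second tends to $\int_0^T|Z|^2dt$ in $L^1$ as $N\to\infty$ and then $m\to\infty$. Since $S^*$ is bounded and $S^*\rightsquigarrow0$, the right side of (13) tends to $0$ in this iterated limit.

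Now

$$S_i-E_{i-1}S_i=Z^N_i\cdot\Delta W_i+\Delta M^N_i-1_{\{i\le\tau\}}z_i\cdot w_i.$$

Replacing the last term by $z_i\cdot\Delta W_i$ introduces a total mean square error of at most

$$R_m^2\sum_i\delta_i+E\Big[1_{\{\tau<\infty\}}\sum_ih_i|z_i|^2\Big],$$

which also vanishes in the iterated limit. By orthogonality,

$$\lim_m\limsup_N\Big(E\sum_ih_i|Z^N_i-z_i|^2+E|M^N_T|^2\Big)=0.$$

The remaining assertions follow from this, (12) and $z^m\to Z$, by the inequalities of Doob and Cauchy–Schwarz. ∎

## 6. Regular data

**Proposition 8.** *Assume (W), and let the data be regular. There are constants $B,R'$ such that, for large $N$ and all $i$,*

$$|Y_i^N|\le B,\qquad|Z_i^N|\le R',\qquad|\Delta Y^N_i|\le R'\varepsilon\ \text{ on }G_i.$$

*The constant $B$ depends only on $T$ and the constants in (B).*

*Proof.* Drop the superscript $N$. Let $c_0,\rho_0$ bound $|\xi|$ and $|f_i(0,0)|$, and put $B=\Theta(c_0,\rho_0)+1$. For a constant $R$ to be chosen, consider the statement

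> $\mathcal P(k)$: for every $i>k$, the function $Y_i$ is $R$-Lipschitz in the $i$th increment.

The statement $\mathcal P(n)$ is empty. Assume $\mathcal P(k)$. Below, $N$ is large depending on $R$ but not on $k$.

*Bounds from time $k$ onwards.* For $i>k$, Bessel's inequality gives $h_i|Z_i|^2\le R^2dh_i$. By (B), therefore,

$$|DY_i|\le h_i(\rho_0+\beta|Y_{i-1}|+C_R|Z_i|).$$

Lemma 4 with $\gamma'=0$ gives $|Y_i|\le B$ for $i\ge k$. On $G_i$, for $i>k$,

$$|\Delta Y_i|\le|DY_i|+R(|\Delta W_i|+E|\Delta W_i|)\le C_R\varepsilon.$$

Fix $\gamma'>\gamma$. Since $\kappa\le1$, Lemma 5 applies with $a=1/(2\gamma')$. It gives $E_j\sum_{i>j}h_i|Z_i|^2\le H$ for $j\ge k$, with $H$ independent of $R$.

*Perturbing the $k$th increment.* Let $k\ge1$, and take $\omega,\omega',\Lambda$ as in the definition of regularity. Write $(Y,Z)$ and $(Y',Z')$ for the solution evaluated at $\omega$ and $\omega'$, and put $S_i=Y_i-Y_i'$ for $i\ge k$. Linearising the driver in $z$ gives

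$$(1-\beta h_i)|S_{i-1}|\le E_{i-1}\big[|1+\mu_i\cdot\Delta W_i|\,|S_i|\big]+e_i\qquad(i>k), \tag{14}$$

where $\mu_i,e_i$ are predictable and

$$|\mu_i|\le L_B(1+|Z_i|+|Z_i'|)\le C_R,\qquad e_i\le h_i\Lambda(1+B+|Z_i'|^2).$$

Put $q_i=\max(|1+\mu_i\cdot\Delta W_i|,3/4)$. Then $|q_i-1|\le|\mu_i\cdot\Delta W_i|$, and $q_i=1+\mu_i\cdot\Delta W_i$ on $G_i$ for large $N$. By (4),

$$1\le E_{i-1}q_i\le1+C_R\delta_i\le3/2.$$

So the variables $m_i=q_i/E_{i-1}q_i-1$ are martingale differences with $m_i\ge-1/2$ and $E_{i-1}m_i^2\le h_i|\mu_i|^2$. Lemma 3 applies to them with constants independent of $R$.

For large $N$, $\prod_i(1+C_R\delta_i)/(1-\beta h_i)\le2e^{\beta T}$. Iterating (14), and then using Lemma 3, Cauchy–Schwarz and (6), we obtain

$$|S_k|\le2e^{\beta T}E^Q\Big[\Lambda\Big(1+\sum_{i>k}h_i(1+B+|Z'_i|^2)\Big)\Big]\le C\|\Lambda\|_{L^{2p}}\le CK_{2p}|x-x'|.$$

Here $C$ and $p$ do not depend on $R$, $k$ or $N$. Choosing $R=CK_{2p}$ at the outset gives $\mathcal P(k-1)$. Thus $\mathcal P(0)$ holds, and the bounds above with $k=0$ prove the proposition. ∎

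## 7. Proofs of Theorem A and Corollary D

**Proof of Theorem A.** By (3), we can choose $c'>c$, $\rho'>\rho$, $\gamma'>\gamma$ and $B>\Theta(c',\rho')$ with $2\kappa\gamma'B<1$.

In case (a), put $(\bar Y,\bar Z)=(0,0)$. In case (b), let $(\bar Y,\bar Z)$ solve (2) with the regular data. In both cases $\bar Y$ and $\bar Z$ are uniformly bounded and $|\Delta\bar Y_i|\le R'\varepsilon$ on $G_i$; in case (b) this is Proposition 8. For large $N$ we also have

$$|\xi^N-\bar Y_n|\le c',\qquad|D\bar Y_i-h_if^N_i(\bar Y_{i-1},\bar Z_i)|\le\rho'h_i.$$

Put $S=Y^N-\bar Y$. Use the Lipschitz bound in $y$, and then Lemma 2 at $y=\bar Y_{i-1}$. For some constant $R$, this gives

$$|DS_i|\le h_i\big(\rho'+\beta|S_{i-1}|+R|\nabla S_i|+\gamma'|\nabla S_i|^2\big).$$

By Lemma 4, $|S|\le B$. Hence $Y^N$ is uniformly bounded, and $|\Delta Y^N_i|\le2B+R'\varepsilon$ on $G_i$. Proposition 7 applies with $a$ slightly larger than $2B$. ∎

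**Proof of Corollary D.** (i) The function $g_K(u)=\inf_v(g(v)+K|u-v|)$ is bounded and $K$-Lipschitz. It satisfies $0\le g-g_K\le j_K$, where

$$j_K=\sup\{|g(u)-g(v)|:|u-v|\le2\|g\|_\infty/K\}\downarrow j(g).$$

The data $(g_K(X^N)+j_K/2,\,f^N)$ are regular. For large $K$, apply Theorem A(b) with $c=j_K/2$ and $\rho=0$.

(ii) Choose Lipschitz functions $g_m$ of finitely many path values, bounded by $\|\xi\|_\infty$, with $g_m(W)\to\xi$ in probability. By Proposition 8, for $N\ge N(m)$ the solution with terminal condition $g_m(W^N)$ is bounded independently of $m$, and its increments on $G_i$ are at most $R'_m\varepsilon$. Let $m=m(N)\to\infty$ so slowly that $N\ge N(m)$, $R'_m\varepsilon\to0$ and $g_m(W^N)\to\xi$ in probability. Then Proposition 7 applies. ∎

## 8. Proof of Theorem B

Both constructions develop Example 4.1 of [4].

**(i)** We first show that $\kappa=\kappa(\eta)$ is attained by an indicator. By conditioning, it suffices to consider $[0,1]$-valued functions $U$ of $\eta$. These form a weakly compact convex subset of $L^2$.

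On this set, the functional $|E[U\eta]|^2/EU$, with value $0$ at $U=0$, is convex and weakly continuous. Continuity at $0$ holds because the functional is at most $E[U|\eta|^2]$, which tends to $0$ with $EU$. By Bauer's maximum principle, the maximum is attained at an extreme point, that is, at an indicator $1_{\{\eta\notin A\}}$. Since $\kappa>0$ and $E\eta=0$,

$$p:=P(\eta\in A)\in(0,1),\qquad\big|E[\eta1_{\{\eta\in A\}}]\big|^2=\kappa(1-p).$$

Let $h=T/N$, $k=\lfloor\sqrt N\rfloor$, $I_i=1_{\{\eta_1,\dots,\eta_i\in A\}}$ and $\sigma=2I_k-1$. Define

$$\xi^N=c_N\sigma,\qquad f^N_i(y,z)=\gamma|z|^2+1_{\{i>k\}}(\beta y+\rho\sigma),$$

where $c_N$ is determined by

$$c_N(1-\beta h)^{-(N-k)}+\rho h\sum_{j=1}^{N-k}(1-\beta h)^{-j}=\Theta.$$

Then $c_N\to c$, so (B) and (a) hold. Condition (b) holds with $\bar\xi^N=0$ and $\bar f^N_i=\gamma|z|^2+1_{\{i>k\}}\beta y$. Since $P(I_k=1)=p^k\to0$, condition (C) holds with $\xi=-c$ and $f=\gamma|z|^2+\beta y-\rho$. The limiting solution is deterministic, with $Y_0=-\Theta<0$.

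In the discrete equation, $Z^N_i=0$ for $i>k$, and $Y^N_k=\Theta\sigma$. For $i\le k$, backward induction gives $Y^N_i=-\Theta+a_iI_i$, where $a_k=2\Theta$ and

$$a_{i-1}=pa_i+\gamma\kappa(1-p)a_i^2=a_i\big(1+(1-p)(\kappa\gamma a_i-1)\big).$$

Since $\kappa\gamma a_k\ge1$, we conclude that

$$Y^N_0\ge-\Theta+2\Theta\big(1+(1-p)(2\kappa\gamma\Theta-1)\big)^k.$$

This is at least $\Theta>Y_0$, and it tends to infinity if $2\kappa\gamma\Theta>1$.

**(ii)** For $\gamma a<2$, subtract $a/2$ and apply Theorem A(a) with $\kappa=1/2$.

In general, write $Y_i^N=u_i(W^N_{t_i}/\sqrt h)$. Then

$$u_{i-1}(j)=\frac{u_i(j+1)+u_i(j-1)}2+\frac\gamma4\big(u_i(j+1)-u_i(j-1)\big)^2.$$

Let $j_0\in\{1,2\}$ have the parity of $N$. On the lattice of the appropriate parity, $u_{N-l}(j)=0$ for $j<j_0-l$, and $u_{N-l}(j_0-l)=\alpha_l$, where

$$\alpha_0=a,\qquad\alpha_{l+1}=\alpha_l/2+\gamma\alpha_l^2/4.$$

If $\gamma a=2$, then $u_{N-l}(j)=a1_{\{j\ge j_0-l\}}$, so $Y^N_0=a$. On the other hand, $e^{2\gamma Y}$ is a martingale, so

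$$Y_0=\frac1{2\gamma}\log\frac{1+e^{2\gamma a}}2<a.$$

If $\gamma a>2$, then $\alpha_l\to\infty$ and $\gamma\alpha_{l+1}/4\ge(\gamma\alpha_l/4)^2$. Hence $\alpha_l$ grows doubly exponentially. Take $N\ge2$ and $l=\lfloor N/2\rfloor$. The walk is at site $j_0-l$ at step $N-l$ with probability at least $2^{-N}$. Since $Y^N$ is a nonnegative supermartingale, $Y_0^N\ge2^{-N}\alpha_l\to\infty$. ∎
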